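\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N_0}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\CE}{\mathcal E}
\newcommand{\CA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Out}{Out}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Activated random walk on arbitrary graphs]
{On a universal bound for the critical density of activated random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the critical density of activated random walk on an infinite, connected, locally finite graph is either infinite or at most a number $\mu_*(\lambda)<1$ which depends on the sleep rate $\lambda$ alone. No symmetry and no bound on the degrees are assumed. The first alternative occurs exactly when independent walkers already fixate. For small $\lambda$ the supremum of the finite critical densities over all graphs has the exact order $\lambda^{1/3}$.
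\end{abstract}

\maketitle

\section{Introduction}

Activated random walk on a graph $\Gamma$ is a system of particles, each of which is either active or asleep. An active particle performs simple random walk at rate one. When it is alone at a vertex, it falls asleep at rate $\lambda\in(0,\infty)$, and it then stays there until another particle arrives and wakes it. Throughout, $\Gamma$ is infinite, connected, locally finite and simple, and
\[
p=\frac{\lambda}{1+\lambda},\qquad q=1-p.
\]
Initially all particles are active, and their numbers at the vertices are i.i.d.\ with mean $\mu$. The system \emph{fixates} if finitely many jumps are made from each vertex, and \emph{stays active} if infinitely many are made from each vertex. The precise definitions are given in Section 3. The \emph{critical density} $\mu_c(\Gamma,\lambda)$ is the infimum of those $\mu$ for which the system with Poisson initial data stays active with positive probability.

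Each vertex has room for one sleeping particle. A basic problem about the model, going back to \cite{DRS,RS}, is whether activity can nevertheless persist at densities less than one. We solve this problem for all graphs. The answer depends on the condition
\begin{equation}\label{1:cond}
\sum_{x\in\Gamma}\PP_x(\text{simple random walk ever visits }o)=\infty,
\end{equation}
in which the choice of the vertex $o$ is immaterial. All recurrent graphs and all graphs of bounded degree satisfy \eqref{1:cond}. So do infinite Galton--Watson trees and stationary random graphs, almost surely; see Section 5.

\begin{thm}\label{1:main}
For every $\lambda\in(0,\infty)$ there is a number $\mu_*(\lambda)$ such that
\begin{equation}\label{1:star}
\mu_*(\lambda)<1,\qquad \mu_*(\lambda)\le 130\,p^{1/3},
\end{equation}
and the following holds for every graph $\Gamma$ and every i.i.d.\ initial law with mean $\mu$.

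If \eqref{1:cond} is satisfied and $\mu>\mu_*(\lambda)$, the system stays active almost surely. If \eqref{1:cond} fails and $\mu<\infty$, the system fixates almost surely.

The exponent $1/3$ is exact: for every $\lambda$,
\begin{equation}\label{1:sharp}
\tfrac1{42}\,p^{1/3}\le\sup\{\mu_c(\Gamma,\lambda):\ \mu_c(\Gamma,\lambda)<\infty\}\le\mu_*(\lambda).
\end{equation}
\end{thm}

The problem has been studied mostly on lattices. On $\Z$, the inequality $\mu_c<1$ was proved by Basu, Ganguly and Hoffman \cite{BGH} for small $\lambda$, and by Hoffman, Richey and Rolla \cite{HRR} for all $\lambda$. Asselah, Rolla and Schapira \cite{ARS} showed that $\mu_c(\Z,\lambda)$ is of order $\sqrt\lambda$ as $\lambda\to0$. On $\Z^2$, the inequality is due to Forien and Gaudilli\`ere \cite{FG} and Hu \cite{Hu} for small $\lambda$, and to Asselah, Forien and Gaudilli\`ere \cite{AFG} for all $\lambda$. Stauffer and Taggi \cite{ST} raised the question for vertex-transitive graphs. The transient ones were treated in \cite{ST,T}; see \cite{KM} for sharper asymptotics. For graphs without symmetry, the closest result in the literature is that of Shellef \cite{Sh}: if the degrees are bounded, the system stays active at densities \emph{greater} than one.

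The main point of Theorem \ref{1:main} is that a single constant serves all graphs, however large and irregular their degrees are. Large degrees do have an effect. By \eqref{1:sharp} and \cite{ARS}, for small $\lambda$ there are graphs whose critical density is finite and much larger than that of the line.

Here is the reason to expect a uniform bound. Suppose that a large region carries one particle at every vertex, and that one of them makes an excursion. An excursion from a vertex of small degree reaches a given vertex at distance $k$ with probability at least of order $1/k$. Since the harmonic series diverges, on average it wakes more particles than fall asleep in the meantime. Among vertices of large degree there is a different obstacle: a particle which leaves such a vertex seldom returns soon, so the vertex tends to stay empty.

The difficulty is that the rest of the graph keeps supplying the region with particles, and so gives it many chances to fill up. We bound the number of these chances by a minor of the Green matrix (Lemma \ref{3:count}). We then estimate such minors on the level sets of a harmonic function (Theorem \ref{2:green}). Averaging over the level replaces both amenability and mass transport.

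The paper nearest to ours in method is \cite{AFG}. From \cite{FG,AFG} we take the passage to a system of density one on a subset, and the drift produced by the harmonic series, which is outlined for $\Z$ in the introduction of \cite{AFG}. Their union bound over all final configurations and their hierarchy of clusters on the torus are not used here.

Section 2 contains the estimates for the Green function. In Section 3 we define the model, state a finite-volume version of the main result (Theorem \ref{3:dens}) and prove three lemmas about the final configuration. Theorems \ref{3:dens} and \ref{1:main} are proved in Section 4, except for the lower bound in \eqref{1:sharp}. That bound and some special cases are the subject of Section 5.

\section{Graphs and Green functions. Level sets of a harmonic function}

Let $d(x)$ be the degree of $x$ in $\Gamma$; the same letter denotes the corresponding diagonal matrix. Fix a finite set $V$ of vertices. Functions on $V$ are extended by zero, and
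\[
\CE(f)=\sum_{xy\text{ an edge}}(f(x)-f(y))^2=\langle f,Lf\rangle,\qquad L=d(I-P_V).
\]
Here $P_V$ is the transition matrix of simple random walk killed on leaving $V$. Put
\[
g=L^{-1},\qquad G=(I-P_V)^{-1}=gd,\qquad g_s=(L+sd)^{-1}\quad(s>0).
\]
For $U\subset V$, the principal submatrices are denoted by $g_U$ and $G_U$. We regard all vertices outside $V$ as a single vertex $\partial$, and set $\delta_\partial=0$.

We use some standard facts on electric networks, see \cite[Chapter 2]{LP}. If $x,y\in V\cup\{\partial\}$ are joined by a path of length $k$, then
\begin{equation}\label{2:res}
\langle\delta_x-\delta_y,\,g(\delta_x-\delta_y)\rangle\le k,\qquad |g(x,z)-g(y,z)|\le k\quad(z\in V).
\end{equation}
The walk from $x\in V$ visits $y\in V$ before leaving $V$ with probability $g(x,y)/g(y,y)$. It leaves $V$ before returning to $x$ with probability $1/G(x,x)$. For $y\ne x$,
\begin{equation}\label{2:exc}
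\PP_x(\text{visit $y$ or leave $V$ before returning to $x$})\ge\frac1{d(x)\dist(x,y)}.
\end{equation}
For $x\in V\setminus A$, the ratio $\det G_{A\cup\{x\}}/\det G_A$ is the expected number of visits to $x$ by the walk from $x$ killed outside $V\setminus A$. It is at least one, so $\det G_A$ is non-decreasing in $A$.

Let $w$ be a positive function on $\Gamma$ which is harmonic at every vertex of $V$. Write
\[
w(U)=\sum_{x\in U}w(x),\qquad V_t=\{x\in V:w(x)>t\},\qquad n_t=|V_t|.
\]
Then $\int_0^\infty n_{\theta t}\,dt=w(V)/\theta$ for $\theta>0$. By the maximum principle, every component of $V_t$ has a neighbour outside $V$. Hence there is a tree $T_t$ with vertex set $V_t\cup\{\partial\}$, rooted at $\partial$ and made of edges of $\Gamma$.

For an edge $e=xy$ put
\[
\overline w(e)=\tfrac12(w(x)+w(y)),\qquad r_s(e)=\langle\delta_x-\delta_y,\,(g-g_s)(\delta_x-\delta_y)\rangle\ge0 .
\]

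\begin{thm}\label{2:green}
For every $s>0$,
\begin{align}
\int_0^\infty\log\det(I+sG_{V_t})\,dt&\le 90\,s^{1/3}w(V),\label{2:a}\\
\sum_e\overline w(e)\,r_s(e)&\le 90\,s^{1/3}w(V).\label{2:b}
\end{align}
For every $\gamma>0$ there is $D=D(\gamma)\ge1$, independent of $\Gamma$, $V$ and $w$, such that the set $H=\{x\in V:d(x)>D\}$ satisfies
\begin{equation}\label{2:c}
\int_0^\infty\log\det G_{H\cap V_t}\,dt\le\gamma\,w(V).
\end{equation}
\end{thm}

The proof rests on two lemmas. The first is a discrete form of Solomyak's estimate for metric trees \cite[Theorems 1.1 and 2.1]{So}, and is obtained by the same kind of partition.

\begin{lem}\label{2:tree}
Let $T$ be a rooted tree with $n\ge1$ non-root vertices, and let $s\ge1$. One can mark fewer than $n/s$ vertices so that every $f$ vanishing at the marks and at the root satisfies
\[
\sum_{x\in T} f(x)^2\le s^2\sum_{xy\text{ an edge of }T}(f(x)-f(y))^2 .
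\]
\end{lem}

\begin{proof}
As long as some non-root vertex has more than $s$ remaining descendants, itself included, mark such a vertex farthest from the root and delete its subtree. Fewer than $n/s$ marks are made. Let $C$ be a component of $T$ with the root and the marks removed. Then $|C|\le s$. The $|C|$ edges from the vertices of $C$ to their parents connect $C$ to a zero of $f$. So for $x\in C$ the value $f(x)^2$ is at most $s$ times the energy of $f$ on these edges. It remains to sum over $x\in C$ and over $C$.
\end{proof}

Let $\xi_1(U)\ge\xi_2(U)\ge\dots$ be the eigenvalues of $G_U$, followed by zeros. By the variational principle, $\xi_k(U)\le\Lambda$ if and only if $\sum_Ud f^2\le\Lambda\CE(f)$ on a subspace of codimension less than $k$. For finite connected graphs, a cubic bound of the following type is due to Lyons and Oveis Gharan \cite{LO}. We need a version for level sets, whose vertices may have most of their neighbours elsewhere.

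\begin{lem}\label{2:eig}
For all $t>0$ and $k\ge1$ we have $\xi_k(V_t)\le(12\,n_{t/2}/k)^3$.
\end{lem}

\begin{proof}
1. Let $U\subset V_t$, $0<\theta<1$ and $W=V_{\theta t}$. Let $F$ be the set of edges with both ends in $W$ and at least one end in $U$. We claim that
\begin{equation}\label{2:hardy}
(1-\theta)\sum_Ud f^2\le\CE(f)+2\sum_{xy\in F}f(x)f(y).
\end{equation}
Put $h=\min(w,t)$. On each edge $xy\notin F$ inside $V$, use
\[
2f(x)f(y)\le f(x)^2\frac{h(y)}{h(x)}+f(y)^2\frac{h(x)}{h(y)}.
\]
This shows that the right-hand side of \eqref{2:hardy} is at least
\[
\sum_{x\in V}f(x)^2\Bigl(d(x)-\sum_{y\in V,\ y\sim x,\ xy\notin F}\frac{h(y)}{h(x)}\Bigr).
\]
Every bracket is non-negative, because $h$ is superharmonic on $V$. If $x\in U$, then $h(x)=t$, while $h(y)\le\theta t$ for each $y$ in the inner sum. In this case the bracket is at least $(1-\theta)d(x)$, and \eqref{2:hardy} follows.

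2. Take $U=V_t$, $\theta=1/2$ and $n=|W|$. We may assume $k\le n$, so that $s=5n/k\ge5$. Let $d'$ and $P'$ be the degree and the transition operator of the graph induced on $W$, with isolated vertices omitted. Put $\|f\|^2=\sum_Wd'f^2$. By \eqref{2:hardy},
\[
\sum_{V_t}d f^2\le2\CE(f)+2\|f\|^2 .
\]
Let $C=\{x\in W:d'(x)>s\}$. The squared Hilbert--Schmidt norm of $\one_CP'$ in $\ell^2(d')$ is
\[
\sum_{x\in C}\ \sum_{y\in W,\,y\sim x}\frac1{d'(x)d'(y)}\le\frac ns .
\]
Hence $\|\one_CP'f\|\le\|f\|/2$ on a subspace of codimension at most $4n/s$. By Lemma \ref{2:tree} for $T_{t/2}$, we have $\|\one_{W\setminus C}f\|^2\le s^3\CE(f)$ on a subspace of codimension less than $n/s$. Also $\|(I-P')f\|^2\le2\CE(f)$ for all $f$. The intersection of the two subspaces has codimension less than $k$, and on it
\[
\|f\|\le(s^{3/2}+\sqrt2)\,\CE(f)^{1/2}+\|f\|/2 .
\]
There $\|f\|^2\le6s^3\CE(f)$, and so $\sum_{V_t}d f^2\le13s^3\CE(f)\le(12n/k)^3\CE(f)$.
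\end{proof}

\begin{proof}[Proof of Theorem \ref{2:green}]
1. By Lemma \ref{2:eig},
\[
\log\det(I+sG_{V_t})\le12\,n_{t/2}\,s^{1/3}\int_0^\infty\log(1+x^{-3})\,dx .
\]
The last integral equals $2\pi/\sqrt3$. Integration in $t$ gives \eqref{2:a}.

2. For $f$ supported in $V$, summation by parts gives
\[
\langle wf,Lf\rangle=\sum_{e=xy}\overline w(e)(f(x)-f(y))^2+\frac12\sum_{e=xy}(w(x)-w(y))(f(x)^2-f(y)^2).
\]
The last sum vanishes since $w$ is harmonic on $V$. Write the non-negative definite matrix $g-g_s$ as a sum of matrices $ff^{\top}$, and note that $L(g-g_s)=sdg_s$. We obtain
\[
\sum_e\overline w(e)r_s(e)=\sum_{x\in V}w(x)\,s\,d(x)g_s(x,x)=\int_0^\infty\sum_{x\in V_t}s\,d(x)g_s(x,x)\,dt .
\]
For $U=V_t$ we have $g_s\le(L+sd\one_U)^{-1}$ as quadratic forms, and the restriction of the latter matrix to $U$ is $(g_U^{-1}+sd)^{-1}$. So the inner sum is at most
\[
\sum_k\frac{s\xi_k(U)}{1+s\xi_k(U)}\le\log\det(I+sG_U),
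\]
and \eqref{2:b} follows from \eqref{2:a}.

3. Let $0<\theta\le1/2$, $\Lambda=(12/\theta^2)^3$ and $D=2\Lambda^2/\theta^4$. Suppose that $U=H\cap V_t$ is non-empty, and put $W=V_{\theta t}$, $N=n_{\theta t/2}$. By Lemma \ref{2:eig} with $k=\lceil\theta^2N\rceil$, we have $\sum_Wd f^2\le\Lambda\CE(f)$ on a subspace of codimension less than $\theta^2N$.

The form $2\sum_Ff(x)f(y)$ on $\ell^2(W,d)$ has squared Hilbert--Schmidt norm
\[
2\sum_{xy\in F}\frac1{d(x)d(y)}\le\frac{2N}D .
\]
So at most $\theta^2N$ of its eigenvalues exceed $\theta/\Lambda$. By \eqref{2:hardy}, the number $j$ of eigenvalues of $G_U$ exceeding $(1+\theta)/(1-\theta)$ is therefore less than $2\theta^2N$. Since $\xi_k(U)\le\xi_k(V_t)\le(12N/k)^3$, their product is at most $(12eN/j)^{3j}$. This expression increases with $j\le12N$, and $(1+\theta)/(1-\theta)\le e^{3\theta}$. Consequently
\[
\log\det G_U\le3\theta\,n_t+6\theta^2\log(17/\theta^2)\,n_{\theta t/2}.
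\]
The integral of the right-hand side is $(3\theta+12\theta\log(17/\theta^2))\,w(V)$. Choosing $\theta$ small gives \eqref{2:c}.
\end{proof}

\section{Abelian setting of the problem. Reduction to blocks}

\subsection{Odometers}
We use the standard representation by stacks of instructions \cite{RS,R}, with all sleep instructions between two consecutive jumps merged into one bit.

Let $V$ be a finite set and $Q$ a substochastic matrix on $V$ of spectral radius less than one. Put $G=(I-Q)^{-1}$. Unless stated otherwise, $Q=P_V$. Each $x\in V$ carries \emph{jump instructions} $Y_x(1),Y_x(2),\dots$ with law $Q(x,\cdot)$; the missing mass corresponds to leaving $V$. For $Q=P_V$ these are uniform neighbours of $x$ in $\Gamma$. The vertex also carries \emph{capacities} $\sigma_x(0),\sigma_x(1),\ldots\in\{0,1\}$, each equal to $1$ with probability $p$. All these variables are independent. The equality $\sigma_x(i)=1$ means that a sleep instruction lies between the $i$-th and the $(i+1)$-th jump.

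For a configuration $\eta$ and an \emph{odometer} $u\in\N^V$, put
\[
\eta_u(x)=\eta(x)-u(x)+\sum_{y\in V}\#\{i\le u(y):Y_y(i)=x\}.
\]
To \emph{fire} $x$ is to increase $u(x)$ by one. This is \emph{legal} if $\eta_u(x)>\sigma_x(u(x))$. The odometer is \emph{stabilizing} if no firing is legal.

A legal sequence started from zero never exceeds a stabilizing odometer $u$. Indeed, if $u'\le u$ and $u'(x)=u(x)$, then $\eta_{u'}(x)\le\eta_u(x)$. Letting all particles walk out of $V$ produces a stabilizing odometer. Hence all maximal legal sequences end at the same odometer $u_\eta$, the least stabilizing one. It is non-decreasing in $\eta$ and $V$, non-increasing in $\sigma$, and bounded by the odometer of independent walks. Let $S_\eta\subset V$ be the set of vertices occupied at the end, and write $S$ for $S_\eta$ when $\eta\equiv1$.

On $\Gamma$, let $u_\infty$ be the increasing limit of $u_\eta$ as $V\uparrow\Gamma$. As usual, the system is said to fixate if $u_\infty<\infty$ everywhere, and to stay active if $u_\infty\equiv\infty$. Almost surely every stack contains every neighbour infinitely often, so one of these two events occurs.

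Let $\zeta\ge0$ be a configuration of additional particles. Move them one after another until they leave $V$, ignoring the capacities. They perform independent walks, with some odometer $u^\circ_\zeta$. The stacks shifted by $u^\circ_\zeta$ have the original law and are independent of these walks. If $u'_\eta$ is computed from the shifted stacks, then
\begin{equation}\label{3:add}
u_{\eta+\zeta}\le u^\circ_\zeta+u'_\eta,\qquad\text{with equality if }\eta\ge1 .
\end{equation}
Indeed, the right-hand side is stabilizing, and for $\eta\ge1$ all the moves are legal. In particular, $S_\eta$ has the law of $S$ whenever $\eta\ge1$. This observation underlies the theorem of Levine and Liang \cite{LL} that $S$ is the stationary state of the driven system on $V$.

Let $w\ge0$ be a function on $\Gamma$ which is harmonic on $V$. Denote by $\Out(\eta)$ the sum of the values of $w$ at the exit positions of all particles that leave $V$. The sum of $w$ over all particles is a martingale with bounded increments, and the number of firings is integrable. Therefore
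\begin{equation}\label{3:out}
\E\Out(\eta)=\sum_{x\in V}w(x)\eta(x)-\E\,w(S_\eta).
\end{equation}
Both \eqref{3:add} and \eqref{3:out} remain valid if all capacities at certain vertices are replaced by ones. Since $\Out$ increases with the odometer, such a replacement can only decrease $\E\,w(V\setminus S)$.

\begin{thm}\label{3:dens}
There is a number $\mu_*(\lambda)$ satisfying \eqref{1:star} such that
\[
\E\,w(S)\le\mu_*(\lambda)\,w(V)
\]
for every graph $\Gamma$, every finite set $V$ and every $w\ge0$ which is harmonic on $V$.
\end{thm}

\subsection{Counting odometers}
For $B\subset V$, let $\pi(B)$ be the probability that the system on $B$ with matrix $Q_B$, started with one particle at each vertex, loses no particle. Stabilizing odometers other than the least one were put to use on $\Z$ by Hoffman, Johnson and Junge \cite{HJJ}. The next lemma counts odometers by volume. It holds for arbitrary $Q$.

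\begin{lem}\label{3:count}
Let $A\subset V$ be the union of disjoint non-empty sets $B_1,\dots,B_k$. Then
\begin{equation}\label{3:block}
\PP(A\subset S)\le\det G_A\ \prod_{i=1}^k\pi(B_i)\det(I-Q_{B_i}).
\end{equation}
In particular, for $Q=P_V$, splitting $A$ into single vertices gives
\begin{equation}\label{3:det}
\PP(A\subset S)\le p^{|A|}\det G_A .
\end{equation}
\end{lem}

\begin{proof}
Let $v,v'\in\N^B$ and $v'\le v$. Call the pair $(v',v)$ \emph{balanced} if each $y\in B$ is the target of exactly $v(y)-v'(y)$ of the instructions
\[
Y_x(i),\qquad x\in B,\quad v'(x)<i\le v(x).
\]
Call $v$ \emph{open} if $\sigma_x(v(x))=1$ for all $x\in B$. Let $E(B,v)$ be the event that $v$ is open and there is no open $v'\le v$, $v'\ne v$, with $(v',v)$ balanced. This event depends only on the stacks in $B$. Reading the stacks backwards from $v$, we see that its probability is non-increasing in $v$. Denote its limit as $\min v\to\infty$ by $\alpha(B)$.

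1. We show that $\PP(A\subset S)\le\det G_A\prod_i\alpha(B_i)$. Consider the $N^{|A|}$ configurations $\eta$ which take values in $\{1,\dots,N\}$ on $A$ and equal $1$ elsewhere. Use the same stacks for all of them, and put $v_\eta=u_\eta|_A$.

If $A\subset S_\eta$, then all the events $E(B_i,v_\eta|_{B_i})$ occur. Indeed, $v_\eta|_{B_i}$ is open, and replacing it by an open $v'$ balanced with it would give a smaller stabilizing odometer.

The map $\eta\mapsto v_\eta$ is injective on $\{\eta:A\subset S_\eta\}$. To see this, let $v_\eta=v_{\eta'}$. The two odometers agree on $A$ and the two configurations agree off $A$. Hence $\min(u_\eta,u_{\eta'})$ is stabilizing for both configurations, and so $u_\eta=u_{\eta'}$. Both final configurations equal $1$ on $A$, whence $\eta=\eta'$.

Regard $\eta|_A$ as a row vector. By \eqref{3:add} and the law of large numbers, $v_\eta=(\eta|_A)G_A+o(N)$ in probability, uniformly in $\eta$. Let $\Pi_\eps$ be the $\eps$-neighbourhood of the parallelepiped $[0,1]^AG_A$. The preceding observations give
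\begin{align*}
(\PP(A\subset S)-o(1))N^{|A|}&\le\sum_{v\in N\Pi_\eps\cap\N^A}\ \prod_i\PP(E(B_i,v|_{B_i}))\\
&\le\Bigl(\vol(\Pi_\eps)\prod_i\alpha(B_i)+o(1)\Bigr)N^{|A|}.
\end{align*}
Let $N\to\infty$ and then $\eps\to0$; the volume tends to $\det G_A$.

2. We show that $\alpha(B)\le\pi(B)\det(I-Q_B)$. Work in the system on $B$. For $v\in\N^B$, let $\eta^v$ be the unique integer vector with $(\eta^v)_v\equiv1$. Let $v$ run over the lattice points of
\[
N[\eps,1-\eps]^B(I-Q_B)^{-1}.
\]
Then $\eta^v=v(I-Q_B)+o(N)$ in probability, uniformly in $v$. So $\eta^v\in\{1,\dots,N\}^B$ with probability $1-o(1)$.

Suppose that this happens and that $E(B,v)$ occurs. Then $v$ is stabilizing for $\eta^v$. The least stabilizing odometer $v'\le v$ loses no more particles than $v$, so it too leaves one particle at each vertex. Thus $v'$ is open and $(v',v)$ is balanced, which forces $v'=v$. It follows that $S_{\eta^v}=B$, and that different $v$ with these properties give different $\eta^v$. Taking expectations, we get
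\[
\pi(B)N^{|B|}\ge(\alpha(B)-o(1))\,\frac{(1-2\eps)^{|B|}N^{|B|}}{\det(I-Q_B)} .
\]
Let $N\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{One vertex and one block}
The next estimate comes from the weak stabilization method of Stauffer and Taggi \cite{ST,T}.

\begin{lem}\label{3:one}
For every $x\in V$ we have $\PP(x\notin S)\ge q^{G(x,x)}$.
\end{lem}

\begin{proof}
Let $\eta\equiv1$ and $u=u_\eta$. Let $u^1\le u\le u^0$ be the least stabilizing odometers obtained when $\sigma_x$ is replaced by $1$ and by $0$, respectively. They are independent of $\sigma_x$. Lowering a constant capacity by one has the same effect on the odometer as adding a particle. So \eqref{3:add} gives $\E(u^0(x)-u^1(x))=G(x,x)$.

Suppose that $\sigma_x(i)=0$ for $u^1(x)\le i<u^0(x)$. If $x\in S$, then $\sigma_x(u(x))=1$, and hence $u(x)=u^0(x)$. But then $\eta_u(x)\le\eta_{u^0}(x)\le0$, a contradiction. Thus $\PP(x\notin S)\ge\E\,q^{u^0(x)-u^1(x)}$, and Jensen's inequality applies.
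\end{proof}

The \emph{trace} of a killed walk on a set $B$ is the chain formed by its successive visits to $B$. Its Green matrix is the restriction to $B$ of the Green matrix of the walk.

\begin{lem}\label{3:drift}
Let $D\ge1$ and $K=\lceil3e^{192D/q}\rceil$. Let $h\ge1$ and $J\ge4K$ be integers, and $m=Jh$. Let $B=\{x_1,\dots,x_m\}\subset V$ consist of $m$ vertices of degree at most $D$ such that
\begin{equation}\label{3:chain}
\dist(x_i,x_j)\le24(|i-j|+2h).
\end{equation}
Then for the trace on $B$ of the walk killed outside $V$,
\[
\pi(B)\le e^{1-J/(8K)}\Bigl(1+\frac Dq\max_{x\in B}g(x,x)\Bigr).
\]
\end{lem}

\begin{proof}
Let $R\subset B$ be the set of vertices whose current capacity has not been inspected. Initially $R=B$. In one step we choose $x\in R$ and inspect its capacity. If it is $1$, we remove $x$ from $R$. If it is $0$, we fire $x$ and follow the particle until it returns to $x$ or is lost. These firings are legal, since all other vertices are occupied. After a return, $x$ and all visited vertices belong to $R$.

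We stop when a particle is lost or $R$ is empty; the latter has probability $\pi(B)$. A step at $x$ loses a particle with probability $q/G(x,x)$. So the expected number of steps is at most $(D/q)\max_Bg(x,x)$.

We now specify the choice of $x$ when $1\le|R|\le m/8$. Identify $x_i$ with $i$. Reversing the order if necessary, take $i_0\in R$ with $i_0\le(m+1)/2$. Let $i$ be the first point of minimum of $k-2|R\cap[1,k]|$ over $i_0\le k\le m$. Then $i\in R$ and $i-i_0\le2(|R|-1)$. Hence $i\le3m/4$ and $i+Kh\le m$. Moreover, for each $k\le Kh$ at least half of the points $i+1,\dots,i+k$ lie outside $R$. We choose $x=x_i$ and put $C=\{i+1,\dots,i+Kh\}\setminus R$. By \eqref{2:exc}, \eqref{3:chain} and Abel summation,
\begin{align*}
\sum_{y\in C}\PP_x(\text{visit $y$ or be lost before returning})
&\ge\frac1{48D}\sum_{k=1}^{Kh}\frac1{k+2h}\\
&\ge\frac{\log(K/3)}{48D}\ge\frac4q .
\end{align*}

Let $\theta=1/(Kh)$. Put $\Phi=e^{-\theta|R|}$ if no particle has been lost, and $\Phi=0$ otherwise. We have $\theta|C|\le1$, and $e^{-y}\le1-y/2$, $e^y\le1+2y$ on $[0,1]$. Hence the step just described multiplies $\Phi$, in conditional expectation, by at most
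\[
p\,e^\theta+q\Bigl(1-\frac\theta2\cdot\frac4q\Bigr)\le1 .
\]
When $|R|>m/8$, choose $x$ arbitrarily. After such a step $\Phi\le e^{1-J/(8K)}$, and the same bound holds initially. So the expected final value of $\Phi$, which is $\pi(B)$, is at most $e^{1-J/(8K)}$ times one plus the expected number of steps.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem \ref{3:dens}}
Adding a constant to $w$ and letting it tend to zero, we may assume $w>0$. We use the notation of Section 2, and the identity $w(U)=\int_0^\infty|U\cap V_t|\,dt$ for $U\subset V$.

\medskip
1. \emph{The bound $130\,p^{1/3}$.} For $U\subset V$, Jensen's inequality and \eqref{3:det} give
\begin{equation}\label{4:gen}
2^{\E|S\cap U|}\le\sum_{A\subset U}\PP(A\subset S)\le\sum_{A\subset U}p^{|A|}\det G_A=\det(I+pG_U).
\end{equation}
Taking $U=V_t$ and applying \eqref{2:a}, we get $\E\,w(S)\le130\,p^{1/3}w(V)$.

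It remains to find $\eps=\eps(\lambda)>0$ such that
\begin{equation}\label{4:goal}
\E\,w(V\setminus S)\ge\eps\,w(V).
\end{equation}
Then $\mu_*=\min(130\,p^{1/3},1-\eps)$ has the required properties.

\medskip
2. \emph{Constants, and two of three cases.} Take $D=D(q/18)$ from Theorem \ref{2:green}, $K$ from Lemma \ref{3:drift}, and $b=1200K$. Define
\[
J_j=\lceil b\,j\log j\rceil,\qquad \ell_b=1,\qquad \ell_{j+1}=J_j\ell_j\qquad(j\ge b).
\]
Since $J_j\le j^3$, we have $\log\ell_{j+1}\le3j\log j$. Therefore
\begin{equation}\label{4:gain}
e^{-J_j/(8K)}\le\ell_{j+1}^{-50}.
\end{equation}
The series $\sum1/J_j$ diverges. Fix $j_*$ with $\sum_{b\le j<j_*}1/J_j\ge7$, and put $\ell_*=\ell_{j_*}$. All these numbers depend only on $\lambda$.

Split $V$ into three sets:
\begin{gather*}
H=\{x:d(x)>D\},\qquad V'=\{x\notin H:g(x,x)\le4\ell_*\},\\
V''=\{x\notin H:g(x,x)>4\ell_*\}.
\end{gather*}
One of them has weight at least $w(V)/3$.

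Suppose it is $H$. Since $\det G_A\le\det G_U$ for $A\subset U$, the right-hand side of \eqref{4:gen} is at most $(1+p)^{|U|}\det G_U$. Also $1-\log_2(1+p)\ge q/2$. Hence
\[
\E|U\setminus S|\ge\tfrac q2|U|-\log_2\det G_U .
\]
Take $U=H\cap V_t$ and integrate. By \eqref{2:c}, we obtain \eqref{4:goal} with $\eps=q/12$.

If it is $V'$, then Lemma \ref{3:one} gives \eqref{4:goal} with $\eps=q^{4D\ell_*}/3$.

From now on we assume $w(V'')\ge w(V)/3$.

\medskip
3. \emph{Construction of blocks.} Vertices of $V''$ may be separated by long stretches of vertices of large degree. We look for a scale on which they are evenly spread.

Let $\partial=z_0,z_1,\dots,z_{2|V|}=\partial$ be the walk around the tree $T_0$ which traverses each edge twice, and put $e_i=z_{i-1}z_i$. Call the time $i$ \emph{marked} if it is the first visit to a vertex of $V''$. A \emph{segment of level $j$}, where $b\le j\le j_*$, is a set of times of the form $\{k\ell_j+1,\dots,(k+1)\ell_j\}$. We retain only the segments of level $j_*$ which contain a marked time, together with their subsegments.

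Consider a retained segment of level $j_*$. By \eqref{2:res}, its marked vertices are at distance greater than $4\ell_*$ from $\partial$. So the segment lies within the range of the walk, and its edges form a path in $V$. For any vertices $y,y'$ of this path, \eqref{2:res} gives $g(y,y)\ge3\ell_*$. Optional stopping and \eqref{2:res} then give
\[
w(y')\ge\frac{g(y',y)}{g(y,y)}\,w(y)\ge\frac23\,w(y).
\]
Give each time of the segment a mass equal to the minimum of $w$ on this path. The mass of $i$ is at most the value of $w$ at the end of $e_i$ farther from the root. Hence the total mass is at most $2w(V)$. The marked times have mass at least $w(V)/6$.

Call a segment \emph{dense} if at least $1/24$ of its times are marked. Call it \emph{alive} if it and all segments containing it are dense. Let $m_j$ be the mass of the alive segments of level $j$. The maximal non-dense segments are disjoint, so their marked times have mass at most $w(V)/12$. Thus
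\[
w(V)/12\le m_j\le2w(V)\qquad(b\le j\le j_*).
\]
An alive segment of level $j+1$ is \emph{regular} if all its $J_j$ subsegments of level $j$ are dense. If the regular segments of level $j+1$ have mass less than $m_{j+1}/2$, then $m_j\le(1-1/(2J_j))m_{j+1}$. This cannot hold for all $j$, because $2e^{-7/2}<1/12$.

So we can fix $j$ such that the regular segments $I$ of length $\ell=\ell_{j+1}$ satisfy
\begin{equation}\label{4:mass}
\frac{w(V)}{24\ell}\le\sum_I\omega_I\le\frac{2w(V)}\ell ,
\end{equation}
where $\omega_I$ is the mass of one time in $I$. Note that $\ell\ge b\ge\max(5000,20D^2/q)$.

Put $h=\lceil\ell_j/24\rceil$. In each subsegment of level $j$ of $I$ choose exactly $h$ marked times. The corresponding vertices, in the order of time, form the \emph{block} $B_I$. The blocks are disjoint. Each satisfies \eqref{3:chain} with $J=J_j$, has size and diameter at most $\ell$, and has $w\ge\omega_I$ on it. Fix a vertex $a_I\in B_I$, and put $\varphi_x=\delta_x-\delta_{a_I}$ for $x\in B_I$.

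\medskip
4. \emph{Selection of a sparse family.} Put $s=\ell^{-18}$ and $\beta=\ell^{-40}$. Select each block independently with probability $\beta$, and let $\CA$ be the union of the selected blocks. For a selected block $B_I$, let $g^I$ and $g^I_s$ be the matrices $g$ and $g_s$ of the set $V\setminus(\CA\setminus B_I)$. As quadratic forms, $g^I_s\le g^I\le g$. Hence
\begin{align*}
0\le\tau_I&:=\sum_{x\in B_I}\langle\varphi_x,(g-g^I)\varphi_x\rangle\\
&\le\sum_{x\in B_I}\langle\varphi_x,(g-g_s)\varphi_x\rangle+\sum_{x\in B_I}\langle\varphi_x,(g_s-g^I_s)\varphi_x\rangle .
\end{align*}
By Cauchy's inequality along the path, the first sum is at most $\ell^2\sum_{i\in I}r_s(e_i)$.

For the second sum, use $g_s=\sum_{n\ge0}(1+s)^{-n-1}P_V^nd^{-1}$. The entries of $g_s-g_s^I$ on $B_I$ are non-negative and come from the walks which meet another selected block. A given walk of $n$ steps does so with probability at most $n\beta$. So, given that $B_I$ is selected, each entry has expectation at most $\beta/s^2$. The off-diagonal entries enter the second sum with a minus sign, and its expectation is at most $2\ell\beta/s^2=2\ell^{-3}$.

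Each edge occurs at most twice among the $e_i$, and $\omega_I\le\overline w(e_i)$ for $i\in I$. By \eqref{2:b} and \eqref{4:mass},
\[
\E\sum_{I\text{ selected}}\omega_I\tau_I\le184\,\beta\,\ell^{-4}w(V).
\]
Call a selected block \emph{good} if $\tau_I\le\ell^{-2}$. The expectation of $\sum_{I\text{ good}}\omega_I$ is at least
\[
\beta\Bigl(\frac1{24\ell}-\frac{184}{\ell^2}\Bigr)w(V).
\]
We may therefore fix a selection for which
\begin{equation}\label{4:good}
\sum_{I\text{ good}}\omega_I\ge2\ell^{-42}w(V).
\end{equation}

Replace all capacities outside $\CA$ by ones. As noted after \eqref{3:out}, it suffices to prove \eqref{4:goal} for this modified system. In it, the vertices outside $\CA$ stay occupied and pass on every particle they receive. Thus $S\cap\CA$ has the law of the final set of the system on $\CA$ whose matrix $Q$ is the trace of $P_V$. For this matrix,
\begin{equation}\label{4:trace}
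(I-Q)^{-1}=g_{\CA}\,d,\qquad (I-Q_{B_I})^{-1}=g^I_{B_I}\,d .
\end{equation}

\medskip
5. \emph{Probability that given good blocks are full.} Take any $k\ge1$ good blocks with $\omega_I>t$, and let $A\subset V_t$ be their union. We claim that
\begin{equation}\label{4:full}
\PP(A\subset S)\le\Bigl(\frac{2n_t}k\,\ell^{-47}\Bigr)^k .
\end{equation}
By \eqref{3:block} and \eqref{4:trace},
\begin{equation}\label{4:ratio}
\PP(A\subset S)\le\det g_A\prod_I\frac{\pi(B_I)}{\det g^I_{B_I}},
\end{equation}
where the product is over the $k$ blocks.

Let $M_I$ and $M'_I$ be the Gram matrices of the vectors $\varphi_x$, $x\in B_I\setminus\{a_I\}$, with respect to $g$ and $g^I$. List the vertices $a_I$ as $a_1,\dots,a_k$ in the order of a walk around $T_t$, and put $a_0=\partial$. The vectors $\delta_{a_i}-\delta_{a_{i-1}}$, together with all these $\varphi_x$, form a basis of $\Z^A$. Fischer's inequality for the Gram determinant, \eqref{2:res}, and the inequality of the means give
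\begin{equation}\label{4:upper}
\det g_A\le\Bigl(\frac{2n_t}k\Bigr)^k\prod_I\det M_I .
\end{equation}

The matrix $(g^I_{B_I})^{-1}=d(I-Q_{B_I})$ is symmetric, and its absolute row sums are at most $2D$. So all eigenvalues of $g^I_{B_I}$, and hence of $M'_I$, are at least $1/(2D)$. The matrix $M_I-M'_I$ is non-negative definite with trace $\tau_I$. Therefore
\begin{equation}\label{4:M}
\frac{\det M_I}{\det M'_I}\le\exp\tr\bigl((M_I')^{-1}(M_I-M'_I)\bigr)\le e^{2D\tau_I}\le2 .
\end{equation}

Further, $\det g^I_{B_I}=\kappa_I\det M'_I$, where $\kappa_I$ is the minimum of $\langle\psi,g^I\psi\rangle$ over all $\psi$ on $B_I$ with $\sum\psi=1$. The minimizer satisfies $g^I\psi=\kappa_I$ on $B_I$. So it equals $\kappa_I\,d(I-Q_{B_I})\one$ and is a probability vector. By \eqref{2:res} applied to $g^I$, we get $g^I(x,x)\le\kappa_I+\ell$ on $B_I$. At a vertex with $\psi(x)\ge1/\ell$ we get $\kappa_I\ge g^I(x,x)\psi(x)\ge1/(D\ell)$.

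Now apply Lemma \ref{3:drift} in the set $V\setminus(\CA\setminus B_I)$. In view of \eqref{4:gain},
\[
\frac{\pi(B_I)}{\kappa_I}\le e\,\ell^{-50}\Bigl(D\ell+\frac Dq(1+D\ell^2)\Bigr)\le\frac12\,\ell^{-47}.
\]
Together with \eqref{4:ratio}, \eqref{4:upper} and \eqref{4:M}, this proves \eqref{4:full}.

\medskip
6. \emph{Conclusion.} Let $k_t$ be the number of good blocks with $\omega_I>t$. Suppose that $k_t>\ell^{-42}n_t$, and put $k=\lceil k_t/2\rceil$. By \eqref{4:full}, the probability that at least $k$ of these blocks are contained in $S$ is at most
\[
2^{k_t}(4\ell^{-5})^k\le(16\ell^{-5})^k\le\tfrac12 .
\]
On the complementary event at least $k_t/2$ of them contain an empty vertex. So for every $t$,
\[
\E|V_t\setminus S|\ge\tfrac14\bigl(k_t-\ell^{-42}n_t\bigr).
\]
Integrating in $t$ and using \eqref{4:good}, we obtain $\E\,w(V\setminus S)\ge\ell^{-42}w(V)/4$. Thus \eqref{4:goal} holds in all three cases with
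\[
\eps=\min\bigl(q/12,\ q^{4D\ell_*}/3,\ \ell_*^{-42}/4\bigr).
\]
This completes the proof. \qed

\subsection{Proof of Theorem \ref{1:main}}
Suppose that \eqref{1:cond} fails. Then $\Gamma$ is transient, and its Green function satisfies $\sum_xG_\Gamma(x,o)<\infty$. Comparison with independent walks gives
\[
\E\,u_\infty(o)\le\mu\sum_xG_\Gamma(x,o)<\infty,
\]
so the system fixates.

Suppose now that \eqref{1:cond} holds and $\mu>\mu_*$. By monotonicity we may truncate the initial law, keeping $\mu>\mu_*$, and assume that $\eta(o)$ is bounded. Fix a finite set $Z\ni o$. For a finite set $V$ disjoint from $Z$, let $w(x)$ be the probability that the first position outside $V$ of the walk from $x$ belongs to $Z$. Then $w$ is harmonic on $V$, and $N_V=\Out(\eta)$ is the number of particles which jump into $Z$ when $V$ is stabilized. By \eqref{1:cond}, $w(V)\to\infty$ as $V\uparrow\Gamma\setminus Z$.

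Apply \eqref{3:add} to both representations
\[
\max(\eta,1)=1+(\eta-1)_+=\eta+(1-\eta)_+ .
\]
The first gives an equality and the second an inequality. An independent walk from $x$ contributes $w(x)$ to the mean of $\Out$. Hence
\[
\E(N_V\mid\eta)\ge\E\Out(1)+\sum_{x\in V}w(x)(\eta(x)-1).
\]
By \eqref{3:out} and Theorem \ref{3:dens}, it follows that $\E N_V\ge(\mu-\mu_*)w(V)$. Comparison with independent walks gives
\[
\E N_V^2\le\mu^2w(V)^2+w(V)\,\E\eta(o)^2 .
\]
The variable $N_V$ is non-decreasing in $V$. So by the Paley--Zygmund inequality, the event $\{\sup_VN_V=\infty\}$ has probability at least
\[
c=\frac{(\mu-\mu_*)^2}{4\mu^2}.
\]
On this event some neighbour of $Z$ fires infinitely often, and the system stays active. The event is independent of the particles and the stacks in $Z$. Thus the conditional probability of staying active, given all data in $Z$, is at least $c$. Since $c$ does not depend on $Z$, we may let $Z\uparrow\Gamma$. L\'evy's zero--one law shows that the system stays active almost surely.

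This also gives the upper bound in \eqref{1:sharp}. The lower bound is proved in Subsection 5.1. \qed

\section{Complementary remarks. Special classes of graphs}

\subsection{Sharpness of the exponent $1/3$}
Let $\ell=\lceil p^{-1/3}\rceil$. To each point $z\in2\ell\Z$ of the line $\Z$ attach $\ell$ new vertices which form a complete graph together with $z$. The resulting graph has bounded degree, so it satisfies \eqref{1:cond}. It has $3\ell$ vertices per period. We show that activity requires $\mu\ge1/(21\ell)\ge p^{1/3}/42$.

Let the cell $C_z$ consist of the clique at $z$ and the integers at distance less than $\ell$ from $z$. The cells are disjoint. We claim that for $V\supset C_z$,
\begin{equation}\label{5:cell}
\PP(S_\eta\cap C_z\ne\emptyset)\ge\tfrac17\,\PP(u_\eta(z)\ge1).
\end{equation}
The argument is a moving version of the weak stabilization in \cite{ST}.

Capacities are inspected only at vertices holding exactly one particle. Fire legally away from $z$ until $z$ is occupied; this happens if $u_\eta(z)\ge1$. Tag a particle at $z$ and repeat the following round. With the tagged particle at $y$, perform legal firings for as long as possible, but fire $y$ only when it holds a second particle, which is then the one to move. After that, inspect the capacity at $y$. It has not been inspected before: when the tagged particle arrived, either $y$ was empty, or it was occupied and has fired since. With probability $p$ the capacity is $1$, and the process ends with $y\in S_\eta$. Otherwise fire $y$ and move the tagged particle.

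Thus the tagged particle performs simple random walk, stopped with probability $p$ before each step. From a new vertex of the clique it is stopped before reaching $z$ with probability
\[
r=\frac p{p+q/\ell}\ge\frac{p\ell}{1+p\ell}\ge\frac1{3\ell^2}.
\]
In one excursion from $z$ it is therefore stopped in the cell with probability at least $\ell r/(\ell+2)$. It leaves the cell with probability at most $2/(\ell(\ell+2))$. The ratio of these numbers is at least $1/6$, which proves \eqref{5:cell}.

If the system stays active with positive probability, then by ergodicity of the shift it does so almost surely. By periodicity and monotonicity in $V$, the probability $\PP(u_\eta(z)\ge1)$ is then uniformly close to one for all $z\in2\ell\Z$ far from the complement of $V$. Let $V$ consist of many consecutive periods, sum \eqref{5:cell} over $z$, and use $\E|S_\eta|\le\mu|V|$. In the limit we get $3\ell\mu\ge1/7$. This completes the proof of \eqref{1:sharp}.

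We make no claim of sharpness for large $\lambda$. Our lower bound for $1-\mu_*(\lambda)$ is the reciprocal of a tower of exponentials of fixed height. On $\Z$ one has $1-\mu_c\ge e^{-C\lambda}$ for large $\lambda$ \cite{HRR}. We do not know whether such a bound holds uniformly over all graphs satisfying \eqref{1:cond}.

\subsection{Bounded degree}
If all degrees are at most $\Delta$, then Lemma \ref{2:tree} directly gives $\xi_k(V_t)\le\Delta(n_t/k)^2$. Insert this in \eqref{4:gen} and use $\int_0^\infty\log(1+x^{-2})\,dx=\pi$. The argument of Subsection 4.2 then yields
\[
\mu_c(\Gamma,\lambda)\le5\sqrt{\Delta p}.
\]
So the exponent $1/2$ of the line persists for each fixed $\Delta$, and the exponent $1/3$ requires degrees that grow as $\lambda\to0$.

\subsection{The case $w\equiv1$}
Theorem \ref{3:dens} then reads $\E|S|\le\mu_*(\lambda)|V|$. By \cite{LL}, this says that the stationary density of the driven system is at most $\mu_*(\lambda)$ on every finite connected simple graph with a sink.

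\subsection{Random graphs}
By reversibility, \eqref{1:cond} is equivalent to
\[
\E_o\sum_{n\ge0}\frac1{d(X_n)}=\infty,
\]
where $(X_n)$ is simple random walk. This clearly holds if $\Gamma$ is recurrent or has bounded degree. It fails only when the walk escapes quickly to large degrees, as on the tree in which each vertex of generation $n$ has $2^n$ children.

On a stationary random graph the sequence $d(X_n)$ is stationary. By Poincar\'e recurrence, the series diverges almost surely. On a Galton--Watson tree, each newly visited vertex has a fresh number of children, so the series diverges almost surely on the event of survival, whatever the offspring law. In both cases, almost every infinite realization has $\mu_c\le\mu_*(\lambda)<1$, with no moment assumption on the degrees.

\begin{thebibliography}{99}

\bibitem{AFG} A. Asselah, N. Forien and A. Gaudilli\`ere, \emph{The critical density for activated random walks is always less than 1}, Ann. Probab. \textbf{52} (2024); arXiv:2210.04779.

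\bibitem{ARS} A. Asselah, L. T. Rolla and B. Schapira, \emph{Diffusive bounds for the critical density of activated random walks}, ALEA \textbf{19} (2022), 457--465.

\bibitem{BGH} R. Basu, S. Ganguly and C. Hoffman, \emph{Non-fixation for conservative stochastic dynamics on the line}, Comm. Math. Phys. \textbf{358} (2018); arXiv:1508.05677.

\bibitem{DRS} R. Dickman, L. T. Rolla and V. Sidoravicius, \emph{Activated random walkers: facts, conjectures and challenges}, J. Stat. Phys. \textbf{138} (2010), 126--142.

\bibitem{FG} N. Forien and A. Gaudilli\`ere, \emph{Active phase for activated random walks on the lattice in all dimensions}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{60} (2024); arXiv:2203.02476.

\bibitem{HJJ} C. Hoffman, T. Johnson and M. Junge, \emph{The density conjecture for activated random walk}, arXiv:2406.01731.

\bibitem{HRR} C. Hoffman, J. Richey and L. T. Rolla, \emph{Active phase for activated random walk on $\Z$}, Comm. Math. Phys. \textbf{399} (2023).

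\bibitem{Hu} Y. Hu, \emph{Active phase for activated random walk on $\Z^2$}, arXiv:2203.14406.

\bibitem{KM} H. Kaufman and J. Meisel, \emph{Asymptotic behavior of the critical density of activated random walk}, arXiv:2512.00720.

\bibitem{LL} L. Levine and F. Liang, \emph{Exact sampling and fast mixing of activated random walk}, Electron. J. Probab. \textbf{29} (2024).

\bibitem{LO} R. Lyons and S. Oveis Gharan, \emph{Sharp bounds on random walk eigenvalues via spectral embedding}, Int. Math. Res. Not. (2018), no. 24.

\bibitem{LP} R. Lyons and Y. Peres, \emph{Probability on Trees and Networks}, Cambridge University Press, 2016.

\bibitem{R} L. T. Rolla, \emph{Activated random walks on $\Z^d$}, Probab. Surveys \textbf{17} (2020), 478--544.

\bibitem{RS} L. T. Rolla and V. Sidoravicius, \emph{Absorbing-state phase transition for driven-dissipative stochastic dynamics on $\Z$}, Invent. Math. \textbf{188} (2012), 127--150.

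\bibitem{Sh} E. Shellef, \emph{Nonfixation for activated random walks}, ALEA \textbf{7} (2010); arXiv:0910.3338.

\bibitem{So} M. Solomyak, \emph{On the eigenvalue estimates for the weighted Laplacian on metric graphs}, in: Nonlinear Problems in Mathematical Physics and Related Topics I, Kluwer/Plenum, 2002.

\bibitem{ST} A. Stauffer and L. Taggi, \emph{Critical density of activated random walks on transitive graphs}, Ann. Probab. \textbf{46} (2018), 2190--2220.

\bibitem{T} L. Taggi, \emph{Active phase for activated random walks on $\Z^d$, $d\ge3$, with density less than one and arbitrary sleeping rate}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{55} (2019), 1751--1764.

\end{thebibliography}

\end{document}
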